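# Exact linear response of solitary waves of the nonlinear Schrödinger equation in a complex potential having supersymmetry and parity-time symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nodeless solitary wave of $\{i\partial_t+\partial_x^2+|\psi|^2-V(x)\}\psi=0$, where $V=-(m^2+b^2-1/4)\operatorname{sech}^2x-2imb\operatorname{sech}x\tanh x$, for all $0\le m,b<3/2$. Neither the amplitude nor the gain and loss is assumed small. We derive an exact characteristic equation for the oscillation frequencies and count its roots. If $\min(m,b)\le1/2\le\max(m,b)$ and $V\not\equiv0$, the wave is spectrally stable and has exactly one internal mode. Otherwise there are two roots for the squared frequency. For each $1/2<m<3/2$ we prove that, as $b$ increases, the wave develops an oscillatory instability and later becomes stable again. We also find the exact opening of the unstable region at $(m,b)=(3/2,1/2)$, which shows that the constant $1/2$ cannot be increased.

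## I. Introduction

A Schrödinger operator with parity-time ($\mathcal{PT}$) symmetry can have a real spectrum although it is not Hermitian [1]. In optics such operators describe waveguides with balanced gain and loss, which support solitary waves when the medium is nonlinear [2]. Mass and energy are not conserved in these systems, so the usual stability criteria do not apply.

The basic solvable example is the cubic nonlinear Schrödinger (NLS) equation

$$\{i\partial_t+\partial_x^2+|\psi|^2-V(x)\}\psi=0 \tag{1.1}$$

in the complex Scarf II potential

$$V=-V_0\operatorname{sech}^2x-iW_0\operatorname{sech}x\tanh x,\qquad V_0=m^2+b^2-\tfrac14,\quad W_0=2mb. \tag{1.2}$$

Its exact solitary wave was found by Musslimani *et al.* [3]. Kevrekidis *et al.* [4] used the supersymmetric parameters $m,b$ and, for $m=1$, found numerically an oscillatory instability when $0.56<b<1.37$. Further numerical studies appear in Ref. [5].

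Cooper *et al.* [6] described the response of this wave by four and six collective coordinates (CCs). Their approximation gives two frequencies, only one of which matched their simulations. It does not detect the instability.

Analytic stability results are available for real potentials [7,8], where the problem is Hamiltonian. For complex potentials, Nixon and Yang [9] gave an asymptotic theory near the $\mathcal{PT}$ phase transition. Chernyavsky and Pelinovsky [10] proved a necessary condition, in terms of Krein signature, for an eigenvalue collision to produce instability. We know of no earlier proof of stability or instability for this wave when both the amplitude and $mb$ are of order one.

Here we give such proofs. We expand the perturbation in a basis that makes the linearized equation block tridiagonal, in the spirit of the $J$-matrix method [11]. The main new step shows that the imaginary part of the resulting Weyl function has a fixed sign on the continuous spectrum, although the problem is not self-adjoint. Sum rules, as in the classical moment problem [12], then locate the eigenvalues. No numerical computation is used.

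Section II gives the linearization and states the results. The characteristic equation is derived in Sec. III, and its limiting cases in Sec. IV. The sign property is proved in Sec. V, and the modes are counted in Sec. VI. Section VII treats the instability and Sec. VIII the response in time. Section IX compares with the CC approximation, and Sec. X concludes. Appendix A settles one borderline case.

## II. Linearized NLS equation and statement of the results

For $0\le m,b<3/2$ put

$$\mu=\tfrac23mb,\qquad a=\tfrac1{36}(9-4m^2)(9-4b^2)=(\tfrac32-\mu)^2-(m-b)^2. \tag{2.1}$$

Then $V_0=2+\mu^2-a$ and $W_0=3\mu$. The solitary wave is $e^{it}\Psi$, where

$$\Psi=\sqrt a\,\operatorname{sech}x\;e^{i\phi},\qquad \phi=\mu\arctan(\sinh x).$$

Set $\psi=e^{it}(\Psi+\eta_1)$ and $\eta=(\eta_1,\bar\eta_1)$. To first order, $i\partial_t\eta=\sigma L\eta$, with

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad L=-\partial_x^2+1-2|\Psi|^2+\begin{pmatrix}V&-\Psi^2\\-\bar\Psi^2&\bar V\end{pmatrix}. \tag{2.2}$$

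Modes of frequency $\omega$ satisfy

$$(L-\omega\sigma)\eta=0. \tag{2.3}$$

The essential spectrum of $\sigma L$ in $L^2$ consists of the two cuts $\omega\ge1$ and $\omega\le-1$. The rest of the spectrum consists of eigenvalues, and it contains $0$ by phase invariance. Reflecting $x$ and exchanging the components sends $\sigma L$ to $-\sigma L$. We call the wave *stable* if the spectrum is real.

Let $k_1=\sqrt{1-\omega}$ and $k_2=\sqrt{1+\omega}$, with nonnegative real parts. Let $\Sigma$ be the cut plane together with both sides of the cuts. The local coordinate on $\Sigma$ is $k_1$ at $\omega=1$ and $k_2$ at $\omega=-1$.

A nonzero solution of Eq. (2.3) is *outgoing* if, at each end of the line, it is a combination of the Jost solutions that behave like $e^{-k_1|x|}(1,0)$ and $e^{-k_2|x|}(0,1)$. Off the cuts these are the eigenfunctions. Inside the cuts they correspond to embedded eigenvalues or spectral singularities. At $\omega=\pm1$ they are the bounded solutions.

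The results depend on the sign of

$$\Delta=1-\tfrac a2-4\mu^2=\tfrac12(V_0-W_0^2)=-\tfrac18(4m^2-1)(4b^2-1). \tag{2.4}$$

When $\Delta=0$ the potential has the Wadati form $-g^2+ig'$ [13], with $g=W_0\operatorname{sech}x$.

**Theorem.** *Let $0\le m,b<3/2$ and $V\not\equiv0$.*

**(A)** *There are no embedded eigenvalues or spectral singularities in $|\omega|>1$. Equation (2.3) has a nonzero bounded solution at $\omega=\pm1$ if and only if $\Delta=0$.*

**(B)** *If $\Delta\ge0$, that is, if $\min(m,b)\le\frac12\le\max(m,b)$, the wave is stable. Its eigenvalues off the cuts are exactly $0$ and $\pm\omega_1$, with $0<\omega_1<1$. If $\Delta<0$, they are exactly $0$, $\pm\sqrt{\lambda_1}$ and $\pm\sqrt{\lambda_2}$, where $\lambda_1,\lambda_2\notin[1,\infty)$ are the roots of a real quadratic.*

**(C)** *For each $\frac12<m<\frac32$ there are $\frac12<b_-<b_+<\frac32$ such that the wave is stable for $0\le b<b_-$ and for $b_+<b<\frac32$. For $b$ in a nonempty open subset of $(b_-,b_+)$ it has a quartet of eigenvalues with nonzero real and imaginary parts.*

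**(D)** *Let $m=\frac32-\varepsilon$ and $b=\frac12+\gamma\varepsilon$, with $\gamma>0$ fixed. As $\varepsilon\downarrow0$, the nonzero eigenvalues are*

$$\omega=\pm\left[1-\varepsilon^2K^2+o(\varepsilon^2)\right],\qquad K^2-(\gamma+\tfrac13)K+\gamma=0. \tag{2.5}$$

*For small $\varepsilon$ the wave is unstable if $|3\gamma-5|<2\sqrt6$ and stable if $|3\gamma-5|>2\sqrt6$.*

**(E)** *If $\Delta>0$, every $L^2$ solution of the linearized equation has the form*

$$\eta(t)=\eta^{(0)}+t\,\eta^{(1)}+e^{-i\omega_1t}\eta^++e^{i\omega_1t}\eta^-+r(t). \tag{2.6}$$

*The first two terms lie in the generalized kernel, $\eta^\pm$ lie in the eigenspaces of $\pm\omega_1$, and*

$$\sup_t\|r(t)\|_2^2+\int_{\mathbb R}\|\operatorname{sech}^{1/2}(x)\,r(t)\|_2^2\,dt\le C\|\eta(0)\|_2^2. \tag{2.7}$$

In the proof, $(a,\mu)$ ranges over the convex set

$$\Omega:\quad 0\le a<3-2|\mu|, \tag{2.8}$$

which contains all the values (2.1).

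## III. Reduction to a three-term recurrence

### A. Algebraic form of the equations

Put $Z=-i\sinh x$, $\mathbf e=(1,1)^T$ and $J=\mathbf e\mathbf e^T$. Dot products are bilinear. The substitution $\eta=\operatorname{sech}x\,e^{i\sigma\phi}y(Z)$ turns Eq. (2.3) into

$$\mathcal Ty\equiv(Z^2-1)y''-(Z-2\mu\sigma)y'+\omega\sigma y-\frac{aJy}{Z^2-1}=0. \tag{3.1}$$

The transposed equation $(L^T-\omega\sigma)\tilde\eta=0$, with $\tilde\eta=(1-Z^2)e^{-i\sigma\phi}U(Z)$, becomes

$$\mathcal T^tU\equiv(Z^2-1)U''+(5Z-2\mu\sigma)U'+(3+\omega\sigma)U-\frac{aJU}{Z^2-1}=0. \tag{3.2}$$

The two operators are related by

$$U\cdot\mathcal Ty-y\cdot\mathcal T^tU=\left[(Z^2-1)(U\cdot y'-U'\cdot y)-U\cdot(3Z-2\mu\sigma)y\right]'. \tag{3.3}$$

The bracket pairs the two four-dimensional solution spaces nondegenerately. At each end of the line, the two planes of Jost solutions annihilate each other. Hence Eq. (2.3) has an outgoing solution exactly when its transpose does.

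Introduce

$$w=\frac{Z-1}{Z+1},\qquad \xi=1-w=\frac2{Z+1}.$$

As $x$ runs over the line, $w$ runs once around the unit circle. For a constant vector $c$,

$$\mathcal T(w^nc)=w^n\left[(w-1)T_n^++(w^{-1}-1)T_n^-+\omega\sigma\right]c,\qquad T_n^\pm=n(n\pm\tfrac32+\mu\sigma)-\tfrac a4J. \tag{3.4}$$

We have $\det T_n^-=\det T_{-n}^+=n\,\Pi(n)$, where

$$\Pi(n)=n\left[(n-\tfrac32)^2-\mu^2\right]-\tfrac a2(n-\tfrac32).$$

In particular,

$$\det T_2^-=\Delta,\qquad \det T_1^-=\Delta_1\equiv\tfrac14(1+a-4\mu^2). \tag{3.5}$$

On $\Omega$ we have $\Pi(-1)<0\le\Pi(0)$ and $\Pi(3/2)\le0<\Pi(3)$, and the three roots of $\Pi$ lie in $(-1,3)$. Thus $T_n^+$ is invertible for $n\ge1$.

These roots and $0$ are the exponents of $\mathcal T$ at the regular singular point $Z=1$. Their negatives are the exponents of $\mathcal T^t$. So for some $\theta>0$, locally uniformly in the parameters, all solutions satisfy

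$$y=O(|Z-1|^{-1+\theta}),\qquad U=O(|Z-1|^{-3+\theta}), \tag{3.6}$$

with one power lost per derivative.

The Jost solutions are the series

$$y=\sum_{j\ge0}y_j\xi^{k-1+j},\qquad U=\sum_{j\ge0}c_j\xi^{k+2+j},$$

which converge for $|\xi|<1$. Their coefficients obey

$$[(k+j)^2-1+\omega\sigma]\,y_j=(k+j-2)(k+j-\tfrac12+\mu\sigma)\,y_{j-1}+\tfrac a4J\sum_{i\le j-2}y_i, \tag{3.7a}$$

$$[(k+j)^2-1+\omega\sigma]\,c_j=(k+j+1)(k+j-\tfrac12-\mu\sigma)\,c_{j-1}+\tfrac a4J\sum_{i\le j-2}c_i. \tag{3.7b}$$

We take either $k=k_1$ with leading coefficient $(1,0)$, or $k=k_2$ with leading coefficient $(0,1)$. The coefficient with $j=1$ is taken parallel to the leading one. For $j\ge2$ the matrix on the left is invertible on $\Sigma$, since $(k_1-k_2)^2+(k_1+k_2)^2=4$ excludes $k_1-k_2=\pm j$. We call the two resulting solutions of Eq. (3.2) $U_1$ and $U_2$.

### B. Half-line solutions

The recurrence associated with Eq. (3.4) is

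$$T_n^+(\Phi_{n+1}-\Phi_n)+T_n^-(\Phi_{n-1}-\Phi_n)+\omega\sigma\Phi_n=0. \tag{3.8}$$

We write $\Phi_n=(u_n,v_n)$ and $p_n=u_n+v_n$. By Eqs. (3.3) and (3.6), the moments

$$\Phi_n=\int_1^\infty(\alpha_1U_1+\alpha_2U_2)\,w^n\,dZ,\qquad n\ge2, \tag{3.9}$$

converge and satisfy Eq. (3.8) for $n\ge3$. They are $O(n^{-1-\min_j\operatorname{Re}k_j})$, and they all vanish only if $\alpha_1=\alpha_2=0$.

A *half-line solution* is a vector $(\Phi_0,\Phi_1,\alpha_1,\alpha_2)\in\mathbb C^6$ for which Eq. (3.8) also holds at $n=1,2$. These are four linear equations. For linear forms $\ell,\ell'$ on $\mathbb C^6$, let $[\ell,\ell']$ be the $6\times6$ determinant whose rows are these four equations, $\ell$ and $\ell'$. It vanishes exactly when $\ell$ and $\ell'$ both vanish on some nonzero half-line solution.

If $\Delta\Delta_1\ne0$, the moments of each $U_j$ extend uniquely to $n=1,0$, and

$$[\ell,\ell']=\Delta\Delta_1\left\{\ell(U_1)\ell'(U_2)-\ell(U_2)\ell'(U_1)\right\}. \tag{3.10}$$

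Define

$$A=[p_0,u_0],\qquad B=[p_0,p_1],\qquad N=(\omega-2\mu)A-\tfrac a2B. \tag{3.11}$$

These functions are analytic on $\Sigma\times\Omega$ and real for $-1<\omega<1$. Exchanging the two components gives

$$A(-\omega,-\mu)=A(\omega,\mu),\qquad N(-\omega,-\mu)=-N(\omega,\mu). \tag{3.12}$$

A subscript $\pm$ will mean evaluation at $(\omega,\pm\mu)$.

### C. Characteristic equation

Let $U$ be outgoing and $\omega\ne0$. Put

$$\Phi_n=\int_{-i\infty}^{i\infty}Uw^n\,dZ,\qquad n\in\mathbb Z.$$

Up to a constant these are the Fourier coefficients of the bounded function $(1-Z^2)U$, so they are not all zero. By Eq. (3.3) they satisfy Eq. (3.8) for every $n$.

For $n\ge2$, fold the contour onto $[1,\infty)$. This gives Eq. (3.9), with $\alpha_1U_1+\alpha_2U_2$ equal to the jump $U(Z+i0)-U(Z-i0)$. Negative $n$ are treated in the same way, using the symmetry $(Z,n,\mu)\to(-Z,-n,-\mu)$.

We obtain two half-line solutions, for $\mu$ and $-\mu$, with a common $\Phi_0$. The remaining equation, at $n=0$, reads

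$$p_0=0,\qquad \omega u_0=\tfrac a4(p_1+p_{-1}). \tag{3.13}$$

Altogether there are twelve equations in twelve unknowns. By Laplace expansion their determinant is, up to a constant,

$$E(\omega)=N_+A_-+N_-A_+. \tag{3.14}$$

So an outgoing solution requires $E(\omega)=0$.

Conversely, if $E(\omega)=0$ off the cuts, Eq. (3.8) has a nonzero summable solution on $\mathbb Z$. Then $\tilde\eta=e^{-i\sigma\phi}\sum\Phi_nw^{-n}$ is a bounded solution of the transposed equation, and therefore decays. Thus the nonzero eigenvalues off the cuts are exactly the nonzero roots of $E$.

## IV. Some general properties of the half-line problem

### A. Large frequency

Take $\omega$ off the cuts and a half-line solution with $p_0=0$. The bounded function $f=e^{-i\sigma\phi}\sum_{n\ge1}\Phi_nw^{-n}$ satisfies

$$(L^T-\omega\sigma)f=e^{-i\sigma\phi}\left(\tfrac a4J\Phi_1+w^{-1}T_1^-\Phi_0\right).$$

The convolution of a function $g$ with $e^{-k|x|}/2k$ is bounded by $\|g\|_1/2|k|$. After an integration by parts, it is also bounded by $(\|g\|_\infty+\|g'\|_1)/|k|^2$. Apply the first bound to the potential terms and the second to the right-hand side. Since $|\Phi_n|\le\|f\|_\infty$ for $n\ge1$, for large $|\omega|$ we get

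$$\|f\|_\infty\le C|\omega|^{-1/2}\|f\|_\infty+C|\omega|^{-1}|u_0|.$$

Hence $A\ne0$ and $\Phi_n=O(u_0/\omega)$ for $n\ge1$. The equation at $n=1$ then gives $B/A=p_1/u_0=\omega^{-1}+O(\omega^{-2})$. Therefore the Weyl function

$$G(\omega)\equiv\frac N{(\omega^2-1)A}=\frac1\omega-\frac{2\mu}{\omega^2}+\frac{1-a/2}{\omega^3}+O(\omega^{-4}). \tag{4.1}$$

These estimates are uniform in $\arg\omega$ and locally uniform on $\Omega$.

### B. The threshold

Let

$$S_n=n(n+\mu+\tfrac32)u_{n+1}-(n+1)(n+\mu-\tfrac12)u_n-\tfrac a4(p_{n+1}-p_n).$$

The first component of Eq. (3.8) is $S_n-S_{n-1}=k_1^2u_n$. Off the cuts $S_n\to0$, so summation gives

$$(\omega-2\mu)u_0-\tfrac a2(p_1-p_0)=-k_1^2\Big(u_0+2\sum_{n\ge1}u_n\Big).$$

By Eq. (3.9), $\sum_{n\ge2}u_n$ equals $2\alpha_1/k_1$ plus a term analytic at $k_1=0$. Consequently

$$\hat N\equiv N/k_1\ \text{ is analytic at }k_1=0,\qquad \hat N\big|_{k_1=0}=-4[p_0,\alpha_1]. \tag{4.2}$$

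Now suppose that $U$ is outgoing at $\omega=1$. Then $U=4c_\pm Z^{-2}(1,0)+o(Z^{-2})$ as $Z\to\pm i\infty$. The two half-line solutions of Sec. III C have $\alpha_1=c_+-c_-$ and $\alpha_1=c_--c_+$. The sum of these is zero. Using this relation in place of the second equation in (3.13), we find

$$\hat N_+A_-+\hat N_-A_+=0\quad\text{at }\omega=1. \tag{4.3}$$

### C. The Wadati line

When $\Delta=0$, substitution shows that

$$\Phi_0=2(\omega+2\mu)\sigma\mathbf e,\qquad \Phi_1=(1-2\mu\sigma)\mathbf e,\qquad \Phi_n=0\quad(n\ge2) \tag{4.4}$$

is a half-line solution. Hence $A=(\omega+2\mu)B$, and

$$(\omega+2\mu)N=(\omega^2-1)A\qquad(\Delta=0). \tag{4.5}$$

For $a>0$ we have $|\mu|<1/2$ on this line. At $\omega=1$, divide the solutions (4.4) for $\pm\mu$ by $1\pm2\mu$. They then share $\Phi_0$ and satisfy Eq. (3.13), because $a=2(1-4\mu^2)$. This finite Fourier sum is a bounded solution at the threshold.

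### D. Zero amplitude

At $a=0$ the components decouple. With $k=k_1$,

$$U_1=\xi^{k+2}\,{}_2F_1(k+2,\,k+\tfrac12-\mu;\,2k+1;\,\xi)\,(1,0).$$

For $\mu>1/2$ its moments also converge at $n=0,1$, and they satisfy the recurrence for all $n\ge1$. Termwise integration and Gauss's formula give $u_0$. At $k=0$ the hypergeometric function is $\partial_\xi[\xi(1-\xi)^{\mu-1/2}]$, which gives $u_1$. The results are

$$u_0=\frac{2k\,\Gamma(2k+1)\Gamma(\mu-\frac12)}{\Gamma(k+2)\Gamma(k+\frac12+\mu)},\qquad u_1\big|_{k=0}=\frac8{(1+2\mu)(3+2\mu)}.$$

Continue analytically in $\mu$, treat $U_2$ by symmetry, and use $\Delta\Delta_1=4(\mu^2-\frac14)^2$ in Eq. (3.10). This gives

$$A\big|_{a=0}=\frac{k_1k_2\,A^\circ}{\Gamma(k_1+\frac12+\mu)\,\Gamma(k_2+\frac12-\mu)}, \tag{4.6}$$

where $A^\circ$ is analytic and nonzero on $\Sigma$ for $|\mu|<3/2$. For $\mu\ne\pm1/2$ it also gives

$$\frac BA\Big|_{a=0}=\frac{2(2\mu-1)}{(1+2\mu)(3+2\mu)\,k_1}+O(1)\qquad(k_1\to0). \tag{4.7}$$

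At $k_1=0$ we have $N=0$, that is, $(1-2\mu)A=aB/2$. Differentiate in $a$ and use Eq. (4.7). By continuity, for all $|\mu|<3/2$,

$$(1+2\mu)(3+2\mu)\,\partial_aA=-\partial_{k_1}A\qquad\text{at }k_1=a=0. \tag{4.8}$$

For $\mu\ge0$ and small $a$, the function $A$ therefore has exactly one zero near $k_1=0$. It is real and equals

$$k_*=\frac a{(1+2\mu)(3+2\mu)}+O(a^2). \tag{4.9}$$

## V. The continuous spectrum

Let $\omega\ge1$ lie on the upper side of the cut, so that $k_1=-iq$ with $q\ge0$. We show that

$$\operatorname{Re}(\hat N\bar A)=-a\,\Delta\,\Theta, \tag{5.1}$$

where $\Theta$ is continuous and strictly positive on $[1,\infty)\times\Omega$.

The source of the sign is Eq. (3.7). For $k=k_2\ge\sqrt2$, $|\mu|<3/2$ and $a\ge0$, every matrix in those recursions has nonnegative entries, and the one on the left is diagonal and positive. Hence, for either sign of $\mu$, both $U_2$ and the corresponding solution $Y$ of $\mathcal TY=0$ have nonnegative components on $Z>1$. Their second components are positive.

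### A. Factorization

Suppose first that $\Delta\Delta_1\ne0$. Apply Sylvester's identity to the $3\times3$ matrix of the values of $p_0,u_0,p_1$ on $U_1,\bar U_1,U_2$. With Eq. (3.10) it gives

$$\operatorname{Im}(B\bar A)=\pm q\,\Delta\,C_1C_2, \tag{5.2}$$

with a fixed sign. Here $C_1=\Delta_1p_0(U_2)$. The factor $C_2$ is $\Delta\Delta_1$ times the determinant of $p_0,u_0,p_1$ on the three real solutions

$$\operatorname{Re}U_1,\qquad q^{-1}\operatorname{Im}U_1,\qquad U_2. \tag{5.3}$$

These solutions remain continuous and independent at $q=0$, where the second one contains a logarithm. We now show that $C_1$ and $C_2$ extend continuously to $[1,\infty)\times\Omega$ and never vanish.

### B. The first factor

Let $\Phi$ be the extended moment sequence of $U_2$. Consider rational functions $f=f_0+f_1w+O(w^2)$ whose only finite pole is $Z=-1$ and which grow at most like $Z^2$. On them define

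$$\langle f\rangle=\Phi_0\cdot f_0+\Phi_1\cdot f_1+\int_1^\infty U_2\cdot(f-f_0-f_1w)\,dZ.$$

Then $\langle\mathcal Ty\rangle=0$ for every such $y$ that vanishes at $Z=1$. For $y=wc$ and $y=w^2c$ this is Eq. (3.8). For $y=O(w^3)$ it follows from Eqs. (3.3) and (3.6), since $k_2>1$.

With $h=(Z-1)/2$, direct computation gives

$$\mathcal T\left[(1+2\mu\sigma)h+(1-\omega\sigma)h^2\right]\mathbf e=-\left[2\Delta_1+\omega(\omega-\sigma)h^2\right]\mathbf e.$$

Therefore

$$C_1=-\frac\omega2\int_1^\infty h^2\,U_2\cdot(\omega-1,\ \omega+1)\,dZ<0. \tag{5.4}$$

This formula provides the continuous extension.

### C. The second factor

Replace $U_1,U_2$ in Sec. III B by the three solutions (5.3). Then $C_2$ is the $7\times7$ determinant formed from the four equations and $p_0,u_0,p_1$. In particular it is continuous.

If $C_2=0$, there is a nonzero bounded solution of Eq. (3.8) for $n\ge1$ with $\Phi_0=0$ and $p_1=0$. Since the $T_n^+$ are invertible, $\Phi_1\ne0$, and we may take $\Phi_1=(1,-1)$. Extended by zero, this sequence solves Eq. (3.8) on all of $\mathbb Z$.

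For the rest of this subsection take $\mathcal T$, $\mathcal T^t$ and $Y$ at the parameter $-\mu$. After the reflection $Z\to-Z$, the generating function

$$U=\frac4{Z^2-1}\sum_{n\ge1}\Phi_nw^n=\xi^2\sum_{n\ge1}\Phi_nw^{n-1}$$

solves $\mathcal T^tU=0$. It is analytic at $Z=1$, with $U(1)=(1,-1)$. As $Z\to+\infty$ it satisfies $U=O(Z^{-1})$ and $U'=O(Z^{-2})$.

Compare it with $U^\circ=(\xi,-\xi^2)$, for which

$$\mathcal T^tU^\circ=\left(\omega\xi+(\tfrac12-\mu)\xi^2-\tfrac a4\xi^3,\ \ (1+\omega)\xi^2+(1-2\mu-\tfrac a4)\xi^3\right).$$

For $0<\xi<1$ these components are at least $\xi^2(\frac32-|\mu|-\frac a4)$ and $\xi^3(3-2|\mu|-\frac a4)$. Both are positive on $\Omega$.

Apply Eq. (3.3) to $U-U^\circ$ and $Y$. The boundary term at $Z=1$ vanishes by Eq. (3.6), because $U-U^\circ=O(Z-1)$. The one at infinity is $O(Z^{1-k_2})$ and also vanishes. Thus

$$\int_1^\infty Y\cdot\mathcal T^tU^\circ\,dZ=0.$$

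The integrand is positive, so this is impossible. Hence $C_2\ne0$.

### D. Consequences

The product $C_1C_2$ has one sign on the connected set $[1,\infty)\times\Omega$. At $a=\mu=0$ and small $q>0$, Eq. (4.7) gives $\operatorname{Im}(B/A)<0$. So $\operatorname{Im}(B\bar A)=-2q\Delta\Theta$ with $\Theta>0$. Since $N=-iq\hat N$ and $\operatorname{Im}(N\bar A)=-\frac a2\operatorname{Im}(B\bar A)$, Eq. (5.1) follows.

From now on $a>0$. We claim that $A$ has no zero on the closed cuts. By conjugation and Eq. (3.12), it suffices to consider the upper side of $\omega\ge1$.

For $\Delta\ne0$ the claim follows from Eq. (5.1). For $\Delta=0$, a zero of $A$ would also be a zero of $\hat N$, by Eq. (4.5). Varying $a$ would then give $\hat N\bar A=O(\Delta^2)$, which contradicts Eq. (5.1).

We can therefore write

$$\frac E{k_1}=A_+A_-\left(\frac{\hat N_+}{A_+}+\frac{\hat N_-}{A_-}\right). \tag{5.5}$$

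If $\Delta\ne0$, both terms in parentheses have real part of the sign of $-\Delta$, including at $\omega=1$. If $\Delta=0$, then

$$E=A_+A_-\,\frac{2\omega(\omega^2-1)}{\omega^2-4\mu^2},$$

which is nonzero for $\omega>1$. Together with Sec. III C, Eq. (4.3) and Sec. IV C, this proves part (A).

## VI. Sum rules and the number of internal modes

### A. Poles of the Weyl function

For $a>0$, the zeros of $A$ cannot reach the cuts or infinity. Their number is therefore constant. At $a=\mu=0$, Eq. (4.6) vanishes only at the two thresholds. By Eqs. (4.9) and (3.12), each threshold contributes one zero to the cut plane when $a>0$ is small. Hence $A$ always has exactly two zeros $t_1,t_2$, counted with multiplicity. They are real or complex conjugate.

Let $\varrho(t)=-\pi^{-1}\operatorname{Im}G(t+i0)$ for $|t|>1$. By Eqs. (5.1) and (3.12), $\varrho$ has the sign of $-\Delta$ on both cuts. By Eq. (4.2), $G$ has at most inverse square root singularities at $\pm1$. Integrate $fG$ around the cut plane, where $f$ is a polynomial of degree at most two. Using Eq. (4.1), we obtain the sum rule

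$$\sum\operatorname{Res}(fG)+\int_{|t|>1}f\varrho\,dt=f(-2\mu)+\tfrac12\Delta f''. \tag{6.1}$$

Suppose $\Delta>0$, and take $f=(t-t_1)(t-\bar t_1)$. The right side is positive and the integral is negative, so the sum of residues is positive. If $t_1$ were nonreal or double, $fG$ would have no pole. Thus $t_1,t_2$ are real and distinct, and the residue $R_2$ of $G$ at $t_2$ is positive. In the same way $R_1>0$.

Suppose $\Delta<0$. The choices $f=1-t^2$ and $f=(t+2\mu)^2$ give

$$\sum\operatorname{Res}\,(1-t^2)G>0,\qquad \sum\operatorname{Res}\,(t+2\mu)^2G<0. \tag{6.2}$$

A single simple pole would lie in $(-1,1)$ and could not satisfy both inequalities. So $G$ has two poles counted with multiplicity, and neither zero of $A$ is cancelled by $N$.

### B. Zeros of the characteristic function

For $\lambda=\omega^2\notin[1,\infty)$ define

$$F(\lambda)=\frac{G(\omega)-G(-\omega)}{2\omega},\qquad Q(\lambda)=(\lambda-t_1^2)(\lambda-t_2^2),\qquad D=QF. \tag{6.3}$$

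A term $R/(\omega-t)$ in $G$ contributes $R/(\lambda-t^2)$ to $F$. By Eq. (3.12),

$$E=2\omega(\omega^2-1)A(\omega)A(-\omega)F(\omega^2).$$

Hence $D$ is analytic in the slit plane, and its nonzero zeros are exactly the squares of the nonzero eigenvalues.

To count them, put $\zeta=\sqrt{1-\lambda}=k_1k_2$, which ranges over the right half-plane, and

$$H=\zeta D=-\frac Q{2\omega k_2}\left(\frac{\hat N_+}{A_+}+\frac{\hat N_-}{A_-}\right). \tag{6.4}$$

Let $\Delta\neq0$. Since $Q>0$ on $[1,\infty)$, Eq. (5.1) shows that $\operatorname{Re}H$ has the sign of $\Delta$ on the whole imaginary $\zeta$ axis. By Eq. (4.1), $H\sim-\zeta^3$ at infinity.

On a large semicircle, $\arg H$ increases by $3\pi$, from the direction $-i$ to the direction $+i$. On the return along the imaginary axis it changes by $-\pi$ if $\Delta>0$ and by $+\pi$ if $\Delta<0$. Therefore

$$D\text{ has one zero if }\Delta>0\text{ and two zeros if }\Delta<0. \tag{6.5}$$

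Since $D$ is real for $\lambda<1$, this proves part (B) for $\Delta<0$.

Let $\Delta>0$. If $t_1^2\ne t_2^2$, then

$$D(t_1^2)=R_1(t_1^2-t_2^2),\qquad D(t_2^2)=R_2(t_2^2-t_1^2)$$

have opposite signs, so the zero lies strictly between $t_1^2$ and $t_2^2$. Otherwise $t_1=-t_2\ne0$, and the zero is $t_1^2$. In both cases it lies in $(0,1)$.

Let $\Delta=0$. Then $G=1/(\omega+2\mu)$. So $t_1=-2\mu$, the other zero $t_2$ is real, and $D=\lambda-t_2^2$. Here $V\not\equiv0$ means $\mu\ne0$, and Appendix A shows that then $t_2\ne0$. This completes part (B).

## VII. Oscillatory instability

### A. Existence of an unstable window

Fix $1/2<m<3/2$. The wave is stable for $b\le1/2$, by part (B). For $1/2<b<3/2$ we have $\Delta<0$, and the two zeros of $D$ depend continuously on $b$. When they are real we order them as $\lambda_1\le\lambda_2<1$. We compare the sign of $Q(\lambda_2)$ at the two ends of this interval.

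As $b\downarrow1/2$, $H$ tends to $\sqrt{1-\lambda}\,(\lambda-t_2^2)$, locally uniformly up to the slit. One zero of $D$ tends to $t_2^2\in(0,1)$, and the other tends to $1$. They cannot be complex conjugate, so both are real. Thus the wave is stable and $Q(\lambda_2)>0$ for $b$ slightly above $1/2$.

As $b\uparrow3/2$, we have $a\to0$ and $\mu\to m$. Put $\omega_*=1-(m-\frac12)^2\in(0,1)$. By Eqs. (4.6) and (4.9), the zeros of $A$ satisfy $t_1\to-\omega_*$ and $t_2=1-k_*^2\to1$.

The limit of $E$ is $2\omega A(\omega)A(-\omega)$, taken at $a=0$. It has simple zeros at $0$ and $\pm\omega_*$, and otherwise vanishes only at the thresholds. Hence $\lambda_1\to\omega_*^2$ and $\lambda_2\to1$. Both are real, and the wave is stable.

To place $\lambda_2$, note that near $k_1=a=0$,

$$\frac NA=(1-2\mu+o(1))\,\frac{k_1}{k_1-k_*}.$$

Since $\mu>1/2$, the function

$$\frac E{A_+A_-}=\frac NA(\omega)-\frac NA(-\omega)$$

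tends to $-\infty$ as $\omega\uparrow t_2$. At a fixed $\omega_0\in(\omega_*,1)$ it is close to $2\omega_0>0$ when $a$ is small. It has no pole in between, so it has a zero there. Thus $t_1^2<\lambda_2<t_2^2$, and $Q(\lambda_2)<0$ for $b$ close to $3/2$.

Suppose now that both zeros were real for all $1/2<b<3/2$. Then $Q(\lambda_2)=0$ at some $b$, say $\lambda_2=t_1^2$. If $t_2^2\ne t_1^2$, then $D(t_1^2)\ne0$, because no pole of $G$ is cancelled. This contradicts $D(\lambda_2)=0$.

So $Q=(\lambda-\lambda_2)^2$, and $F$ has at most a simple pole, with residue $D'(\lambda_2)$. The residues of $(1-\lambda)F$ and of $(1-t^2)G$ have the same sum. The first inequality in (6.2) therefore gives

$$(1-\lambda_2)\,D'(\lambda_2)>0.$$

On the other hand, $H<0$ at $\lambda=1$, and $\lambda_2$ is the largest zero. So $D<0$ on $(\lambda_2,1)$, which forces $D'(\lambda_2)\le0$. This is a contradiction.

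Hence $\lambda_1,\lambda_2$ are nonreal for some $b$, and by continuity on an open set of $b$. Their square roots form the required quartet. This proves part (C).

### B. The unstable wedge

Near $(m,b)=(3/2,1/2)$ we use the small variables $k_1$, $a$ and $\beta=-\Delta/4$. At $a=0$, Eq. (4.6) gives, to leading order,

$$A_+=s_+k_1,\qquad A_-=s_-k_1(k_1-\beta),$$

with nonzero constants $s_\pm$. Also $\hat N_\pm=(\omega\mp2\mu)A_\pm/k_1$ at $a=0$.

The derivatives $\partial_aA_\pm$ follow from Eq. (4.8), taking the limit $\mu\to1/2$. By Eq. (4.5), $\hat N_\pm$ vanish when $k_1=\beta=0$, so they have no term linear in $a$. Up to quadratic terms,

$$A_+=s_+(k_1-\tfrac a8),\qquad A_-=-s_-\tfrac a4,\qquad \hat N_+=-2s_+\beta,\qquad \hat N_-=2s_-(k_1-\beta).$$

Therefore

$$\frac E{2s_+s_-k_1}=(k_1-\beta)\left(k_1-\frac a8\right)+\frac{a\beta}4+O\big((|k_1|+|a|+|\beta|)^3\big). \tag{7.1}$$

On the ray in part (D), $a=8\varepsilon/3+O(\varepsilon^2)$ and $\beta=\gamma\varepsilon+O(\varepsilon^2)$. Setting $k_1=\varepsilon K$ gives the quadratic in Eq. (2.5). Both of its roots have positive real part. By Rouché's theorem they give eigenvalues, and by Eq. (6.5) there are no others.

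The discriminant is $[(3\gamma-5)^2-24]/9$. If it is negative, $K^2$ is nonreal and the wave is unstable. If it is positive, the roots are real and simple, and they remain real for small $\varepsilon$. This proves part (D).

## VIII. Linear response in time

Let $\Delta>0$. We first determine the algebraic multiplicities. These are the orders of the zeros of the Evans function, which is the Wronskian of the four Jost solutions [14].

By part (A), this function has no zeros on the closed cuts. By the first convolution bound of Sec. IV A, it has none at large $|\omega|$. So its number of zeros is constant on the connected set $a>0$, $\Delta>0$.

At $a=\mu=0$ we have $L=-\partial_x^2+1-2\operatorname{sech}^2x$. The Evans function is then $k_1k_2(k_1-1)(k_2-1)$ times a nonvanishing factor. The total multiplicity is therefore at most four. Since $\pm\omega_1$ have equal multiplicities, they are simple, and $0$ has multiplicity at most two.

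This gives Eq. (2.6), with $r(0)$ annihilated by the three Riesz projections. To bound $r$, write

$$\sigma L=\mathcal H_0+\chi W\chi,\qquad \mathcal H_0=\sigma(-\partial_x^2+1+\operatorname{sech}^2x),\qquad \chi=\operatorname{sech}^{1/2}x,$$

where $W$ is bounded. The operator $\mathcal H_0$ is self-adjoint. Its potential is repulsive, so it has no eigenvalue or threshold resonance. The Jost formula for its Green function shows that $\mathcal K(\omega)=\chi(\mathcal H_0-\omega)^{-1}\chi$ is compact, continuous on $\Sigma$, and tends to zero at infinity.

We use Kato's smoothing theorem [15]. It states that boundedness of $\mathcal K$ implies

$$\int\|\chi e^{-it\mathcal H_0}f\|_2^2\,dt\le C\|f\|_2^2.$$

Equivalently, $\chi(\mathcal H_0-\omega)^{-1}f$ lies in the Hardy class $H^2$ of each half-plane.

A null vector of $1+\mathcal KW$ would give an outgoing solution. By parts (A) and (B), $(1+\mathcal KW)^{-1}$ is therefore bounded on $\Sigma$ away from $0$ and $\pm\omega_1$. Now

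$$\chi(\sigma L-\omega)^{-1}r(0)=(1+\mathcal KW)^{-1}\chi(\mathcal H_0-\omega)^{-1}r(0),$$

and the left side is analytic at those three points. So it also lies in $H^2$, with norm at most $C\|r(0)\|_2$.

Plancherel's theorem gives the integral bound in Eq. (2.7). Duhamel's formula with respect to $\mathcal H_0$, together with the dual of Kato's estimate, gives the uniform bound. This proves part (E).

## IX. Comparison with collective coordinate theory and published simulations

Three of the four cases simulated in Ref. [6], namely $(m,b)=(0,1)$, $(1,0.1)$ and $(1,0.5)$, have $\Delta\ge0$. Each is stable and has exactly one internal mode. The last lies on the Wadati line, where the second mode leaves the continuum.

For $(m,b)=(0,1)$ the six CC approximation gives a second frequency with $\omega_\beta^2=2.421$. This lies in the continuous spectrum, where part (A) excludes eigenvalues. By part (E), the corresponding width oscillation belongs to the dispersing term $r$. This explains why the simulation of the width did not reproduce that frequency.

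At $m=0$, the other CC frequency satisfies $\omega_q^2=\frac{16}{15}(b^2-\frac14)$, which exceeds $1$ when $b^2>19/16$. The exact frequency $\omega_1$ stays below $1$.

For $m=1$, part (C) proves the loss and recovery of stability observed in Ref. [4]. The reported onset at $b=0.56$ is close to our bound $b_->1/2$.

## X. Conclusions

We have counted the internal modes of the nodeless Scarf II solitary wave for all $0\le m,b<3/2$. The wave is stable at every amplitude when $W_0^2\le V_0$. When this inequality is strict, its linear response consists of the zero modes, one harmonic oscillation and dispersing radiation.

A second mode appears exactly on the Wadati line $W_0^2=V_0$. For every $1/2<m<3/2$, the two modes form an unstable quartet for some range of $b$. Unstable waves occur with $\min(m,b)$ arbitrarily close to $1/2$.

Some questions remain open. We have not shown that the unstable values of $b$ form a single interval, and we have located its ends only asymptotically, near $(3/2,1/2)$. When both $m$ and $b$ are below $1/2$, we have counted the modes but not decided stability. All the results concern the linearized equation.

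## Appendix A: The internal frequency on the Wadati line

Let $\Delta=0$, $a>0$ and $\mu>0$. Then $\Delta_1=3a/8>0$. We show that $A\ne0$ at $\omega=0$.

At $\omega=0$ the differences $\delta_n=\Phi_{n+1}-\Phi_n$ obey

$$T_n^+\delta_n=T_n^-\delta_{n-1},\qquad n\ge1. \tag{A1}$$

This equation has a two-dimensional solution space. We use coordinates in the basis $\mathbf e,\sigma\mathbf e$, and call the first coordinate of $\delta_n$ $P_n$. In this basis

$$T_n^\pm=\begin{pmatrix}n(n\pm\frac32)-\frac a2&\mu n\\ \mu n&n(n\pm\frac32)\end{pmatrix}.$$

Suppose $A(0)=0$. Then there is a nonzero half-line solution with $\Phi_0=0$. It is independent of the solution (4.4), which has $\Phi_0\ne0$. Both tend to zero and have $p_0=0$. Their differences span the solutions of Eq. (A1), so every solution of Eq. (A1) satisfies

$$\sum_{n\ge0}P_n=0. \tag{A2}$$

Let $X_n=(n,2\mu)$. Then

$$T_n^\pm X_n=\left(n^3\pm\tfrac32n^2+(2\mu^2-\tfrac a2)n,\ \ 3\mu n(n\pm1)\right),$$

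and so $T_n^+X_n-T_{n+1}^-X_{n+1}=(2\Delta_1,0)$. The numbers $\tau_n=\delta_n\cdot T_n^+X_n$ therefore satisfy $\tau_0=0$ and $\tau_n-\tau_{n+1}=2\Delta_1P_n$. Equation (A2) says that $\tau_n\to0$.

Now choose the solution with $\delta_1=(1,1)$, which is possible because $T_1^-$ is invertible. The matrix $T_2^-$ has zero determinant and positive trace, and $T_n^-/n$ increases with $n$. So for $n\ge2$ the symmetric matrix

$$M_n=(T_n^+)^{-1}T_n^-=1-3n(T_n^+)^{-1}$$

is positive semidefinite. Its off-diagonal entry is $3\mu n^2/\det T_n^+>0$, so all its entries are positive.

It follows that $\delta_n$ has positive coordinates for $n\ge1$, and that $P_n\ge(M_n)_{11}P_{n-1}$ for $n\ge2$. Since $(M_n)_{11}=1-3/n+O(n^{-2})$, we get $P_n\ge c\,n^{-3}$ for some $c>0$. Thus $\liminf\tau_n>0$, a contradiction. Hence $A(0)\ne0$ and $t_2\ne0$.
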